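\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\aF{\bar\alpha_F}
\def\aA{\bar\alpha_A}
\def\rD{\rho_D^3}
\def\J{{\cal J}}
\def\zv{\vec z^{\,2}}
\def\kslash{\rlap{\hspace{0.02cm}/}{k}}
\def\dslash{\rlap{\hspace{0.02cm}/}{\partial}}

\begin{document}

\begin{center}
{\Large\bf The Shape Function in Inclusive B-Meson Decays:\\[1mm]
Dimension-Six Corrections and Asymptotic Behavior}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The operator product expansion of the $B$-meson shape function is extended
to dimension six at one-loop order. The Wilson coefficient of the Darwin
operator is obtained in closed form for an arbitrary direction of the Wilson
line, which covers heavy-to-light decays, heavy-to-heavy decays at any
recoil, and Euclidean correlators. It is the first coefficient that is not
fixed by the parton-model shape function. The result gives the radiative
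correction to the third moment, the Darwin corrections to the lower moments
and to the shape-function scheme, and the corresponding terms in the resummed
$\bar B\to X_u\,l^-\bar\nu$ distributions. The function left after removing
the partonic radiation is found to have a power tail. It is also shown that,
as a consequence of asymptotic freedom, all moments of the $\overline{\rm MS}$
shape function vanish when an exponential regulator is removed, and that the
function changes sign infinitely often.
\end{abstract}

\section{Introduction}

The determination of $|V_{ub}|$ from inclusive $\bar B\to X_u\,l^-\bar\nu$
decays relies on events with large hadronic energy and moderate hadronic
mass. There the rates factorize as $d\Gamma\sim H\,J\otimes S$ into hard and
jet functions and a non-perturbative shape function
\cite{SF,fact}. Bosch, Lange, Neubert and Paz (BLNP) worked out this formula
at next-to-leading order \cite{BLNP}. They also showed how $S$ can be
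constrained. Its moments, taken with a cutoff, have an operator product
expansion (OPE) in terms of the parameters of heavy-quark effective theory
(HQET), and the same expansion predicts its tail.

The perturbative side of this program has since advanced by two orders. The
jet function, the partonic shape function and the hard functions are known
to three loops \cite{BN,BLS,Fael}, as are the fully differential partonic
rates \cite{Chen}. The relations for the moments were derived at two-loop
order in \cite{Ntwo}. The OPE itself, however, has to our knowledge never
been matched beyond tree level for operators of dimension greater than five.
The reason is explained in \cite{BLNP} and by Ligeti, Stewart and Tackmann
(LST) \cite{LST}. Up to dimension five all coefficients follow from the
shape function of a free quark. At dimension six they do not, and matrix
elements with additional gluons and light quarks are required. Thus the
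constraint on the third moment, which is determined by the Darwin parameter
$\rD$, has been available only at tree level.

Here we perform this matching at one-loop order. We obtain the Darwin
coefficient for any direction of the Wilson line, and we derive its
consequences for moments and decay distributions. We then reconsider the
behavior of the shape function at very large argument. According to
\cite{BLNP}, the tail is negative and falls more slowly than $1/|\omega|$, so
that all moments diverge. We show that this cannot persist asymptotically:
the tail oscillates, and the moments vanish.

Sections~\ref{sec:ope} and \ref{sec:match} set up the expansion and present
the matching calculation with its checks. Section~\ref{sec:rg} treats the
scale dependence, and Section~\ref{sec:prop} the moments and the asymptotic
behavior. Readers interested in applications may begin with the summary in
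Section~\ref{sec:recap}, which is followed by results for decay rates and by
numerical estimates.

Several earlier works are close to ours. The anomalous dimension of the
Darwin operator is known \cite{BM}, and Czarnecki, Melnikov and Uraltsev
used it to deduce a power tail of the structure function in the
small-velocity limit \cite{CMU}. The logarithm in our coefficient is
therefore predictable and serves as a check. The remaining terms are new.
Our method is the background-field technique for non-local operators
\cite{BB}, which was applied to the $B$-meson distribution amplitude in
\cite{KT}. The idea of resumming logarithms locally in the tail is due to
Feldmann, Lange and Wang \cite{FLW}, who showed that the dual form of that
amplitude falls faster than the inverse of its argument. The vanishing of
our zeroth moment has a known analogue in transverse-momentum resummation
\cite{Collins}.

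\section{Short-distance expansion of the shape function}
\label{sec:ope}

We write $\langle O\rangle=\langle\bar B|O|\bar B\rangle/(2M_B)$ for forward
matrix elements in HQET. The shape function
$S(\omega,\mu)=\langle\bar h\,\delta(\omega-in\cdot D)\,h\rangle$, with
$n^2=0$ and $n\cdot v=1$, has support for
$\omega\le\bar\Lambda=M_B-m_b^{\rm pole}$. We also use $k=-\omega$ and
$\hat\omega=\bar\Lambda+k\ge0$. The light quarks are massless, and we work in
$d=4-2\epsilon$ dimensions with $\overline{\rm MS}$ subtractions.

The calculation is simplest in Euclidean space, with $v=(1,\vec 0)$ and
$D_\mu=\partial_\mu-igA_\mu$. We define $G_{\mu\nu}=[D_\mu,D_\nu]$ and
$\J_\nu=[D_\mu,G_{\mu\nu}]$. Consider
\begin{equation}\label{def}
 \tilde S(z)=\langle\bar h(z)\,[z,0]\,h(0)\rangle
 =\langle\bar h\,e^{-z\cdot D}h\rangle\,,\qquad z_0=|z|\cos\theta>0\,,
\end{equation}
where $[z,0]$ is a straight Wilson line. Real $z$ describes a Euclidean
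correlator. For $z=\tau(1,-i\vec n)$ with $\vec n^{\,2}=1$, the exponent
becomes the Minkowskian operator $\tau\,in\cdot D$. In this case $z^2=0$,
and (\ref{def}) is the Laplace transform of the shape function,
\begin{equation}\label{laplace}
 \tilde S(\tau,\mu)=\int d\omega\,e^{\tau\omega}\,S(\omega,\mu)\,.
\end{equation}
Replacing $n$ by the velocity $v'$ of a heavy final-state quark gives the
Laplace transform of the heavy-to-heavy structure function. Then
$z^2=\tau^2$ and $\theta=i\varphi$, where $\cosh\varphi=v\cdot v'$.

By the equation of motion, a factor $D_0$ next to a heavy-quark field gives
zero. Invariance under rotations and reflections then leaves only two matrix
elements with at most three derivatives, apart from
$\langle\bar hh\rangle=1$:
\begin{equation}\label{param}
 \langle\bar h\,D_iD_j\,h\rangle=\frac{\delta_{ij}}{d-1}\,\lambda_1\,,
 \qquad
 \langle\bar h\,D_iD_0D_j\,h\rangle=-\frac{\delta_{ij}}{d-1}\,\rD\,.
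\end{equation}
The renormalized parameter $\rD(\mu)$ is defined by minimal subtraction of
the $d$-dimensional trace $\bar hD_iD_0D_ih$.

We will need the tree-level expansion for a more general path. Let its
points be $x=(x_0,\xi\vec z)$, with $\xi$ running from 0 to 1. In the
expansion of the path-ordered exponential, the only third-order term that
survives has $D_0$ between two spatial derivatives. These can be placed
anywhere before and after it, which gives the weight $\xi(1-\xi)$. Hence
\begin{equation}\label{path}
 \Big\langle\bar h\,{\rm P}\,e^{-\int dx\cdot D}\,h\Big\rangle
 =1+\frac{\zv\lambda_1}{2(d-1)}+\kappa\,\Omega+\dots\,,\qquad
 \Omega=\int dx_0\,\xi(1-\xi)\,,\qquad
 \kappa=\frac{\zv\rD}{d-1}\,.
\end{equation}
The straight line has $\Omega=z_0/6$. We also need the matrix elements with
a field inserted at position $\xi$. Expanding
$e^{-(1-\xi)\vec z\cdot\vec D}\,[\vec z\cdot\vec D,D_0]\,
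e^{-\xi\vec z\cdot\vec D}$ and $[D_i,[D_i,D_0]]$, we find that up to
dimension six these insertions are equivalent to
\begin{equation}\label{insert}
 z_\mu v_\nu\,G_{\mu\nu}\to\kappa\,(2\xi-1)\,,\qquad
 \J_\mu\to2\rD\,v_\mu\,.
\end{equation}

Let $\tilde s(z,\mu)$ be the matrix element (\ref{def}) for an on-shell
quark with zero residual momentum. It is the coefficient of the unit
operator. Giving the quark a residual momentum only multiplies it by a phase,
so it also fixes the coefficient of $\lambda_1$ to all orders
\cite{BLNP,LST}. We therefore write the OPE as
\begin{equation}\label{OPE}
 \tilde S(z,\mu)=\tilde s(z,\mu)\left[1+\frac{\zv}{6}\,\lambda_1
 +\frac{z_0\,\zv}{18}\,C_D(z,\mu)\,\rD(\mu)+\dots\right],
\end{equation}
with $C_D=1$ at tree level. Beyond tree level, four-quark operators could
appear in addition. We will see that at one-loop order the only such operator
is the one related to the Darwin operator by the gluon equation of motion.

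\section{Matching calculation}
\label{sec:match}

We split the gluon and light-quark fields into soft backgrounds, which obey
the equations of motion, and quantum fluctuations. The propagator of a static
quark is a Wilson line. The quantum gluon therefore couples to a contour made
of an incoming leg along $v$ that ends at 0, the segment from 0 to $z$, and an
outgoing leg along $v$. At one-loop order,
\begin{equation}\label{oneloop}
 \delta\tilde S=-g^2\!\iint\limits_{x>y}\!dx_\mu\,dy_\nu\,
 \big\langle\bar h\,U(\infty,x)\,T^a\,U(x,y)\,T^b\,U(y,-\infty)\,h\;
 {\cal D}^{ab}_{\mu\nu}(x,y)\big\rangle\,.
\end{equation}
Here $U$ is the background Wilson line along the contour, $x>y$ denotes
ordering along it, and ${\cal D}$ is the gluon propagator in the background.
We expand in the background before integrating. Loop corrections to the local
operators are then scaleless, and (\ref{oneloop}) gives the bare Wilson
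coefficients times the bare matrix elements. Up to dimension six we need only
terms linear in $G_{\mu\nu}$ with at most one more derivative.

\subsection{Gluon propagator}

In background Feynman gauge, ${\cal D}$ is the inverse of
$-D^2\delta_{\mu\nu}-2G_{\mu\nu}+\Pi_{\mu\nu}$, where all fields act in the
adjoint representation. The last term describes scattering off a soft light
quark $q$. Integrating out the quantum quark field adds
$g^2\,\bar q\gamma_\mu T^aa^a_\mu\,\dslash^{-1}\gamma_\nu T^ba^b_\nu\,q$ to
the action of the quantum gluon $a_\mu$, so that
\begin{equation}
 \Pi^{ab}_{\mu\nu}(k)=-\frac{ig^2}{k^2}\sum_q\bar q\left(
 \gamma_\mu\kslash\gamma_\nu\,T^aT^b-\gamma_\nu\kslash\gamma_\mu\,T^bT^a
 \right)q\,.
\end{equation}
(In this subsection $k$ is the gluon momentum.) The totally antisymmetric
product of three Dirac matrices does not contribute. In (\ref{oneloop}) it is
contracted with $dx$, $dy$ and $r=x-y$, which all lie in the plane spanned by
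$v$ and $z$. The remainder is symmetric in $\mu$ and $\nu$, and so selects the
commutator $[T^a,T^b]$. No color-singlet four-quark operator arises. With the
equation of motion $\J_\nu=-g^2\,T^c\sum_q\bar q\gamma_\nu T^cq$ we get
\begin{equation}\label{Pi}
 \Pi_{\mu\nu}=-\frac{i}{k^2}
 \left(k_\mu\J_\nu+k_\nu\J_\mu-\delta_{\mu\nu}\,k\cdot\J\right).
\end{equation}
As required, $\Pi_{\mu\nu}\,ik_\nu=\J_\mu$ cancels the gauge variation of the
Yang--Mills term.

Let $\Delta_n(r)$ be the Fourier transform of $(k^2)^{-n}$. Then
\begin{equation}
 \Delta_1=N_\epsilon\,(r^2)^{-1+\epsilon},\qquad
 \Delta_2=-\frac{N_\epsilon}{4\epsilon}\,(r^2)^{\epsilon},\qquad
 \partial_\mu\Delta_3=-\frac{r_\mu}{4}\,\Delta_2\,,\qquad
 N_\epsilon=\frac{\Gamma(1-\epsilon)}{4\pi^{2-\epsilon}}\,.
\end{equation}
The heat-kernel expansion gives $(-D^2)^{-1}=V\Delta_1+h_1\Delta_2+\dots$,
where $V(x,y)$ is the straight Wilson line from $y$ to $x$. In Fock--Schwinger
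gauge about $y$, the coefficient $h_1$ satisfies
$(1+r\cdot\partial)\,h_1=D^2\,1=-\frac13\,r\cdot\J$, so that
$h_1=-\frac16\,r\cdot\J$. For a field that varies linearly, the insertion of
$2G_{\mu\nu}$ gives $2\Delta_2\,G_{\mu\nu}$ evaluated at the midpoint
$\bar x=(x+y)/2$. The insertion of $-\Pi_{\mu\nu}$ gives
$(\J_\nu\partial_\mu+\J_\mu\partial_\nu-\delta_{\mu\nu}\,\J\cdot\partial)
\Delta_3$. The sum is
\begin{equation}\label{prop}
 {\cal D}_{\mu\nu}=\delta_{\mu\nu}\,V\Delta_1
 +\left[2G_{\mu\nu}(\bar x)+\frac{\delta_{\mu\nu}}{12}\,r\cdot\J
 -\frac{r_\mu\J_\nu+r_\nu\J_\mu}{4}\right]\Delta_2+\dots\,.
\end{equation}

\subsection{Color structure and integrals}

For any element $M$ of the color algebra, $T^aM^{ab}T^b=\frac12C_A\,M$, where
$M^{ab}$ is its adjoint representative. This gives the color factor of the
bracket in (\ref{prop}). For the first term, $V^{-1}U$ is a closed loop equal
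to $1+M$ at linear order in the field strength. Using
$T^aV^{ab}=VT^bV^{-1}$ and $T^bMT^b=(C_F-\frac12C_A)M$, we obtain
\begin{equation}\label{color}
 T^a\,U(x,y)\,T^b\,V^{ab}(x,y)=C_F\,U(x,y)
 +\frac{C_A}{2}\,\big[V(x,y)-U(x,y)\big]\,.
\end{equation}
The $C_F$ term multiplies the whole tree-level operator and builds up the
factor $\tilde s$ in (\ref{OPE}). The $C_A$ term replaces the contour between
$y$ and $x$ by its chord. By (\ref{path}), its matrix element is
$\kappa\,\delta\Omega$, where $\delta\Omega$ is the resulting change in
$\Omega$. With (\ref{insert}), the full $C_A$ part of (\ref{oneloop}) takes
the form
\begin{equation}\label{dSA}
 \delta\tilde S_A=-\frac{g^2C_A}{2}\int
 \Big[\kappa\,(f_1\Delta_1+f_2\Delta_2)+\rD\,f_3\,\Delta_2\Big]\,.
\end{equation}
In terms of the tangent vectors $\dot x$ and $\dot y$, we have
$f_1=\dot x\cdot\dot y\,\delta\Omega$ and
$f_3=\frac16\,\dot x\cdot\dot y\,r_0
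-\frac12(\dot x\cdot r\,\dot y_0+\dot y\cdot r\,\dot x_0)$, while $f_2$ comes
from the term $2G_{\mu\nu}$. Gluons with both ends on the same leg give
scaleless integrals. The other contributions are listed below, with
$0<s<\infty$ and $0<u<1$:
\begin{center}
\renewcommand{\arraystretch}{1.4}\small
\begin{tabular}{l|c|c|c|c|c}
 Ends & $r$ & Measure & $f_1$ & $f_2$ & $-f_3$\\ \hline
 leg, leg & $z+sv$ & $s\,ds$ & $\frac s6$ & 0 & $\frac56(z_0+s)$\\
 leg, segment & $uz+sv$ & $2\,du\,ds$
  & $sz_0\big(\frac u2-\frac{u^2}{3}\big)$ & $-2(1-u)$
  & $u\big(\frac{z_0^2}{3}+\frac{z^2}{2}\big)+\frac56sz_0$\\
 segment, segment & $uz$ & $(1-u)\,du$ & 0 & 0 & $\frac56\,uz_0z^2$
\end{tabular}
\end{center}
In the second line, for instance, the chord from $-sv$ to $uz$ covers the
same range of $\xi$ as the contour but takes the additional time $s$. The
average of $\xi(1-\xi)$ over that range is $u/2-u^2/3$, and the midpoint lies
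at $\xi=u/2$. The factor 2 accounts for the mirror configuration.

After rescaling $s\to us$ in the second line, the $u$ integrals are
elementary. With $\sigma=s^2+2sz_0+z^2$ and $e_n=n+2\epsilon$, we define
\begin{equation}
 A_n=\int_0^\infty\!ds\,s^n\sigma^{-1+\epsilon},\qquad
 B_n=-\frac{1}{4\epsilon}\int_0^\infty\!ds\,s^n\sigma^{\epsilon},\qquad
 E=-\frac{(z^2)^\epsilon}{2\epsilon}\,.
\end{equation}
Then $\delta\tilde S_A=-\frac12g^2C_AN_\epsilon\,(\kappa X-\rD\,Y)$, where
\begin{equation}\label{XY}
\begin{aligned}
 X&=\frac{A_2}{6}+\frac{5+2\epsilon}{3e_2e_3}\,z_0A_1-\frac{4B_0}{e_2e_3}\,,\\
 Y&=\frac56\,(z_0B_1+B_2)
 +\frac{1}{e_3}\left[\Big(\frac23z_0^2+z^2\Big)B_0+\frac53\,z_0B_1\right]
 +\frac{5z_0z^2}{12e_2e_3}\,E\,.
\end{aligned}
\end{equation}
Integrating $\partial_s(s^n\sigma^\epsilon)$ over $s$ gives $A_1=E-z_0A_0$
and, for $n\ge1$,
\begin{equation}\label{rec}
 A_{n+1}=-\frac{2(n+\epsilon)z_0A_n+nz^2A_{n-1}}{e_n}\,,\qquad
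 B_{n-1}=-\frac{z_0A_n+z^2A_{n-1}}{2e_n}\,.
\end{equation}
For $z^2\ne0$ the integral $A_0$ is finite, with
$z_0A_0=\theta\cot\theta+O(\epsilon)$, so we may set $\epsilon=0$ in its
coefficients. This yields
\begin{equation}
\begin{aligned}
 A_2&=-\frac{e_2z_0}{e_1}\,E+(2z_0^2-z^2)A_0\,,\qquad
 B_0=-\frac{z_0}{2e_1}\,E-\frac{\zv}{2}\,A_0\,,\\
 B_1&=\Big(\frac{z_0^2}{2e_1}-\frac{z^2}{2e_2}\Big)E
  +\frac{z_0\zv}{2}\,A_0\,,\\
 B_2&=\frac{z_0}{e_3}\Big(\frac{z^2}{e_2}+\frac{e_2z^2}{2e_1}
  -\frac{(2+\epsilon)z_0^2}{e_1}\Big)E+\frac{\zv}{6}\,(z^2-4z_0^2)A_0\,.
\end{aligned}
\end{equation}
Inserting these in (\ref{XY}), we find
\begin{equation}\label{XYres}
 X=\frac{5-4\epsilon-10\epsilon^2-4\epsilon^3}{3e_1e_2e_3}\,z_0E
 +\Big(\frac{z^2}{6}-\frac{5z_0^2}{18}\Big)A_0\,,\qquad
 Y=-\frac{z_0\zv}{12e_1e_3}\,E-\frac{(\zv)^2}{36}\,A_0\,.
\end{equation}
Since $\zv\rD=(3-2\epsilon)\kappa$, the two terms combine to give
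\begin{equation}\label{bare}
\begin{aligned}
 \delta\tilde S_A&=-\frac{g^2C_AN_\epsilon}{2}\,\kappa
 \left[\frac{p(\epsilon)}{6e_1e_2e_3}\,z_0E
 +\Big(\frac{z^2}{4}-\frac{13z_0^2}{36}\Big)A_0\right],\\
 p(\epsilon)&=13-7\epsilon-22\epsilon^2-8\epsilon^3\,.
\end{aligned}
\end{equation}

\subsection{Darwin coefficient}

From here on we abbreviate
\begin{equation}
 \aF=\frac{C_F\alpha_s(\mu)}{\pi}\,,\qquad
 \aA=\frac{C_A\alpha_s(\mu)}{4\pi}\,.
\end{equation}
We divide (\ref{bare}) by the tree-level term $\kappa z_0/6$ and use
\begin{equation}
 g^2N_\epsilon E=-\frac{\alpha_s}{2\pi}
 \Big(\frac1\epsilon+\ln\frac{\mu^2z^2e^{2\gamma_E}}{4}\Big)+O(\epsilon)\,,
 \qquad
 \frac{p(\epsilon)}{e_1e_2e_3}=\frac{13}{6}-\frac{82}{9}\,\epsilon
 +O(\epsilon^2)\,.
\end{equation}
The pole $13\aA/(6\epsilon)$ is absorbed into $\rD(\mu)$. The factor
$1/(d-1)$ in $\kappa$ then multiplies a finite quantity. Our result is
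\begin{equation}\label{CD}
 C_D(z,\mu)=1+\aA\left[\frac{13}{6}\ln\frac{\mu^2z^2e^{2\gamma_E}}{4}
 -\frac{82}{9}+\Big(\frac{13}{3}-\frac{3}{\cos^2\theta}\Big)\,
 \theta\cot\theta\right].
\end{equation}
As $z^2\to0$ at fixed $z_0=\tau$, we have
$\theta\cot\theta\to\ln(2\tau/|z|)$, and the logarithms of $z^2$ cancel. The
coefficient for the shape function is therefore
\begin{equation}\label{CDlc}
 C_D(\tau,\mu)=1+\aA\left[\frac{13}{3}\ln(\mu\tau e^{\gamma_E})
 -\frac{82}{9}\right].
\end{equation}

We may also set $z^2=0$ before integrating. Then (\ref{rec}) expresses all
integrals through
\begin{equation}
 A_1=-\tau A_0=-\frac{(2\tau)^{2\epsilon}}{2\epsilon}\,
 \frac{\Gamma(1+\epsilon)\,\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)}\,,
\end{equation}
and the bracket in (\ref{bare}) becomes exactly
$\tau A_1\,p(\epsilon)/(6e_1e_2e_3)$. This reproduces (\ref{CDlc}). Because
$\Gamma(1-2\epsilon)=2\epsilon\,e_1e_2e_3\,\Gamma(-3-2\epsilon)$, the result is
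the Laplace transform of
\begin{equation}\label{dtail}
 \delta S_A=-\frac{g^2C_A\,(4\pi)^\epsilon\,\Gamma(1+\epsilon)}{48\pi^2}\,
 \frac{\rD}{d-1}\,\frac{p(\epsilon)}{k^{4+2\epsilon}}\,\theta(k)\,,
 \qquad k=-\omega\,,
\end{equation}
which holds in any dimension as an analytically continued distribution.

\subsection{Checks}

First, the pole in (\ref{bare}) implies
\begin{equation}\label{anom}
 \frac{d\rD(\mu)}{d\ln\mu}=-\frac{13}{3}\,\aA\,\rD(\mu)\,,
\end{equation}
in agreement with \cite{BM}. The pole has the form $z_0\zv$ of the tree-level
term for every direction of $z$, although this is not true of the separate
lines of the table. In particular, the correction vanishes for
$z\parallel v$, where the contour is straight.

Secondly, on the light cone the $C_F$ term in (\ref{color}) equals
$-g^2C_FN_\epsilon A_1(1-1/\epsilon)$. After subtraction it gives
\begin{equation}\label{s1}
 \tilde s(\ell,\mu)=1-\aF\Big(\ell^2+\ell+\frac{5\pi^2}{24}\Big)\,,\qquad
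 \ell=-\ln(\mu\tau e^{\gamma_E})\,,
\end{equation}
which is the Laplace transform of the partonic shape function of
\cite{BLNP}.

Neither check is sensitive to the $\epsilon$ dependence of $p(\epsilon)$,
which determines the constant in $C_D$. We test it by repeating the
calculation for $d=2$ in a different gauge. With $n=(1,-i)$ and $n\cdot a=0$,
the propagator of a gluon with momentum $l$ is $-n_\mu n_\nu/(n\cdot l)^2$.
There are no gluon self-interactions, and the segment decouples. The only
contribution at $k>0$ comes from inserting (\ref{Pi}) between the two legs,
\begin{equation}
 \delta\tilde S_A=-\frac{g^2C_A}{2}\int\!\frac{d^2l}{(2\pi)^2}\,
 e^{i\tau n\cdot l}\,\Big(\!-\frac{1}{l_0^2}\Big)\,
 \frac{4i\rD}{l^2\,(n\cdot l)^3}\,.
\end{equation}
At the pole of $1/l^2$ we have $n\cdot l=ik$ and $l_0=ik/2$, and the measure
$d^2l/(4\pi^2l^2)$ becomes $dk/(4\pi k)$. It follows that
$\delta S_A=2g^2C_A\rD/(\pi k^6)$. This agrees with (\ref{dtail}) at
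$\epsilon=1$, where $p(1)=-24$.

\section{Renormalization-group resummation}
\label{sec:rg}

To all orders, the light-cone operator obeys the evolution equation
\cite{KM,BLNP}
\begin{equation}\label{RGE}
 \frac{d\ln\tilde S(\tau,\mu)}{d\ln\mu}
 =-2\,\Gamma_{\rm cusp}(\alpha_s)\ln(\mu\tau e^{\gamma_E})-2\gamma(\alpha_s)\,,
\end{equation}
where $\Gamma_{\rm cusp}=\Gamma_0\,\alpha_s/4\pi+\dots$ with
$\Gamma_0=4C_F$, and $\gamma=O(\alpha_s)$. Its solution is
\begin{equation}\label{sol}
 \tilde S(\tau,\mu)=e^{{\cal U}(\mu,\mu_0)}\,
 (\mu_0\tau e^{\gamma_E})^{-\eta}\,\tilde S(\tau,\mu_0)\,,
\end{equation}
with
\begin{equation}
 \eta=2\int_{\mu_0}^{\mu}\!\frac{d\mu'}{\mu'}\,\Gamma_{\rm cusp}\,,\qquad
 {\cal U}(\mu,\mu_0)=-2\int_{\mu_0}^{\mu}\!\frac{d\mu'}{\mu'}
 \Big(\Gamma_{\rm cusp}\ln\frac{\mu'}{\mu_0}+\gamma\Big)\,.
\end{equation}
The function $\tilde s$ satisfies the same equation, so the bracket in
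(\ref{OPE}) is scale independent. The logarithm in $C_D$ is resummed by
choosing $\mu_0\sim1/\tau$ and solving (\ref{anom}), which gives
$\rD(\mu)\propto[\alpha_s(\mu)]^{13C_A/(6\beta_0)}$ with
$\beta_0=\frac{11}{3}C_A-\frac23n_f$. Next-to-leading logarithms in this
evolution would require the two-loop anomalous dimension, which we have not
computed.

\section{Properties of the shape function}
\label{sec:prop}

\subsection{Moments in the pole scheme}

Following \cite{BLNP}, we define moments with a cutoff
$\mu_f\gg\Lambda_{\rm QCD}$. Their expansion now contains a third term,
\begin{equation}\label{MN}
 M_N=\int_{-\mu_f}^{\bar\Lambda}\!d\omega\,\omega^NS(\omega,\mu)
 =\mu_f^N\left[K_0^{(N)}-K_2^{(N)}\frac{\lambda_1}{3\mu_f^2}
 -K_3^{(N)}\frac{\rD(\mu)}{3\mu_f^3}+\dots\right].
\end{equation}
Let $s(k)$ be the partonic shape function. From (\ref{s1}),
\begin{equation}\label{sk}
 \int_{0^-}^{\mu_f}\!dk\,s(k)=1-\aF\Big(L^2+L+\frac{\pi^2}{24}\Big)\,,\qquad
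 L=\ln\frac{\mu_f}{\mu}\,.
\end{equation}
Since a factor $\tau$ corresponds to $\partial_k$, relation (\ref{OPE}) states
that
\begin{equation}\label{Sk}
 S=s(k)-\frac{\lambda_1}{6}\,s''(k)-\frac{\rD}{18}\,s'''(k)+\delta S_A
 +\dots\,.
\end{equation}
The moments of the first three terms follow from (\ref{sk}) by partial
integration. For the last term we use (\ref{dtail}) and
$\int_0^{\mu_f}dk\,k^{N-4-2\epsilon}
=\mu_f^{N-3-2\epsilon}/(N-3-2\epsilon)$. For $N\ne3$ it contributes
$13(-1)^N\aA/[3(N-3)]$ to $K_3^{(N)}$. For $N=3$ it contributes
$\aA\,e^{-2\epsilon L}\,p(\epsilon)/(6\epsilon)$, from which the pole is
subtracted. We obtain
\begin{equation}\label{K3}
\begin{aligned}
 K_3^{(0)}&=-\frac23\,\aF\,(L-1)-\frac{13}{9}\,\aA\,,\qquad
 K_3^{(1)}=\aF\Big(L-\frac56\Big)+\frac{13}{6}\,\aA\,,\\
 K_3^{(2)}&=-\aF\Big(2L-\frac23\Big)-\frac{13}{3}\,\aA\,,\\
 K_3^{(3)}&=1-\aF\Big(L^2-\frac83L+\frac{\pi^2}{24}+\frac16\Big)
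 -\aA\Big(\frac{13}{3}L+\frac76\Big)\,.
\end{aligned}
\end{equation}
The other coefficients of the third moment are
$K_0^{(3)}=\aF(\frac23L+\frac19)$ and $K_2^{(3)}=\aF(2L-4)$. For $N\le2$,
the coefficients $K_0^{(N)}$ and $K_2^{(N)}$ are those of \cite{BLNP}.

\subsection{Moments in a physical scheme}

In the shape-function scheme \cite{BLNP}, the variable $\omega$ is shifted by
$\delta m=m_b^{\rm pole}-m_b^{\rm SF}$, chosen so that the first moment
vanishes. The kinetic energy is defined as $\mu_\pi^2=3M_2/M_0$ in terms of
the shifted moments. We define $\rho_{\rm SF}^3=-3M_3/M_0$ in the same way.
At one-loop order $\delta m=-M_1$, and the shift adds $-\lambda_1\delta m$ to
$M_3$. Keeping terms up to third order in $\Lambda_{\rm QCD}$, we find
\begin{equation}\label{scheme}
\begin{aligned}
 \delta m&=\aF\,\mu_f(1-2L)-\frac{2\lambda_1}{3\mu_f}\,\aF L
 +\frac{\rD}{3\mu_f^2}\Big[\aF\Big(L-\frac56\Big)+\frac{13}{6}\,\aA\Big]\,,\\
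 \mu_\pi^2&=-3\aF\,\mu_f^2L-\lambda_1\Big[1+\aF\Big(3L+\frac12\Big)\Big]
 +\frac{\rD}{\mu_f}\Big[\aF\Big(2L-\frac23\Big)+\frac{13}{3}\,\aA\Big]\,,\\
 \rho_{\rm SF}^3&=-\aF\,\mu_f^3\Big(2L+\frac13\Big)
 -\aF\,\mu_f\lambda_1(4L+1)\\
 &\quad+\rD\Big[1+\aF\Big(\frac{11}{3}L-\frac16\Big)
 -\aA\Big(\frac{13}{3}L+\frac76\Big)\Big]\,.
\end{aligned}
\end{equation}

The recoil dependence of (\ref{CD}) connects these relations with the kinetic
scheme. Define $\rho_{\rm kin}^3(\mu_f)$ as $3/\vec v^{\,\prime2}$ times the
normalized third moment of the small-velocity structure function, cut off at
excitation energy $\mu_f$ \cite{CMU}. Comparing (\ref{CDlc}) with
(\ref{K3}) shows that taking the third moment replaces
$\ln(\mu\tau e^{\gamma_E})$ by $\frac{11}{6}-L$. We apply this rule to
(\ref{CD}) at $\theta\to0$. Adding the dipole radiation
$2\aF\vec v^{\,\prime2}/(3k)$ of a free quark \cite{CMU} gives
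\begin{equation}\label{kin}
 \rho_{\rm kin}^3(\mu_f)=\frac23\,\aF\,\mu_f^3+\rD(\mu)
 \Big[1+\aA\Big(\frac{13}{3}\ln\frac{\mu}{2\mu_f}+\frac16\Big)\Big]\,.
\end{equation}
A fit that subtracts only the term proportional to $\mu_f^3$ determines a
parameter that differs from $\rho_{\rm kin}^3$ by the factor in brackets.

\subsection{Power tail}

For $k\gg\Lambda_{\rm QCD}$ and $k\sim\mu$, relation (\ref{Sk}) gives, with
$L_k=\ln(k/\mu)$,
\begin{equation}\label{tail}
 S=-\frac{\aF}{k}\,(2L_k+1)+\frac{2\aF\lambda_1}{3k^3}\,(L_k-1)
 +\frac{\rD}{9k^4}\,\big[\aF(8-6L_k)-13\aA\big]+\dots\,.
\end{equation}
The first two terms are those of \cite{BLNP}.

LST write the shape function as a convolution $S=s\otimes F$ and take $F$ to
have finite moments of all orders \cite{LST}. The global fit \cite{SIMBA} is
based on this construction. We measure the argument $k$ of $F$ from
$\bar\Lambda$, so that the Laplace transform of $F$ is the bracket in
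(\ref{OPE}). Then
\begin{equation}\label{F}
 F(k)=-\frac{13}{9}\,\frac{\aA\,\rD}{k^4}+\dots\,,\qquad
 \int^{\mu_f}\!\!dk\,k^3F(k)=\frac{\rD(\mu)}{3}
 \Big[1-\aA\Big(\frac{13}{3}L+\frac76\Big)\Big]+\dots\,.
\end{equation}
Thus $F$ has a negative power tail, and its third moment is related to $\rD$
only in the presence of a cutoff. The tail is proportional to a parameter that
depends on the hadron, so no choice of a universal perturbative kernel can
remove it.

\subsection{Asymptotic behavior}
\label{sec:asym}

We now let $k\to\infty$ at fixed $\mu$. The argument does not use the results
of Section~\ref{sec:match}, and it has three inputs:
\begin{itemize}
\item[i)] The shape function is a non-zero tempered distribution supported on
$\hat\omega\ge0$.
\item[ii)] Equation (\ref{RGE}) holds, and the coupling is asymptotically
free.
\item[iii)] With $\nu=e^{-\gamma_E}/|\tau|$, the quantity $\tilde S(\tau,\nu)$
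stays bounded as $\tau\to0$ in the sector $|\arg\tau|\le\pi/4$.
\end{itemize}
The last property is implied by the leading term of the OPE, which gives
$\tilde S(\tau,\nu)\to1$.

Integrating the real part of (\ref{RGE}) from $\mu$ to $\nu$, we obtain
\begin{equation}
 |\tilde S(\tau,\mu)|=|\tilde S(\tau,\nu)|\,
 \exp\left[-2\int_\mu^\nu\!\frac{d\mu'}{\mu'}
 \Big(\Gamma_{\rm cusp}\ln\frac{\nu}{\mu'}-\gamma\Big)\right].
\end{equation}
Let $t=\ln(\nu/\Lambda_{\rm QCD})$ and $t'=\ln(\mu'/\Lambda_{\rm QCD})$.
Asymptotic freedom gives
$\Gamma_{\rm cusp}=\Gamma_0/(2\beta_0t')+O(\ln t'/t'^2)$ and $\gamma=O(1/t')$.
Since $\int^tdt'\,(t-t')/t'=t\ln t+O(t)$, it follows that
\begin{equation}\label{bound}
 |\tilde S(\tau,\mu)|\le\exp\Big[-\frac{\Gamma_0}{\beta_0}\,t\ln t+O(t)\Big]\,.
\end{equation}
This vanishes faster than any power of $|\tau|$. By i), the function
$e^{-\tau\bar\Lambda}\tilde S(\tau,\mu)$ is analytic for
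$\mbox{Re}\,\tau>0$. We apply Cauchy's estimate on a circle of radius $\tau/2$
about a real point $\tau$. It bounds the $N$-th derivative by $N!\,(2/\tau)^N$
times a quantity that vanishes faster than any power. Therefore
\begin{equation}\label{null}
 \lim_{\tau\to0^+}\int_0^\infty\!d\hat\omega\,\hat\omega^N\,
 e^{-\tau\hat\omega}\,S(\bar\Lambda-\hat\omega,\mu)=0\,,\qquad N=0,1,2,\dots\,.
\end{equation}

Suppose now that $S$ had a fixed sign for all $\hat\omega$ above some value.
With a smooth partition of unity we could write $S=S_1+S_2$, where $S_1$ is
supported in an interval $0\le\hat\omega<\hat\omega_1$ and $S_2$ is a measure
of one sign. By (\ref{null}) and monotone convergence, the moments of $S_2$
exist and are opposite to those of $S_1$. Their moduli are therefore bounded
by $\hat\omega_1^N$ times a polynomial in $N$. For a measure of one sign, this
forces $S_2$ to vanish above $\hat\omega_1$. But then $S$ has compact support
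and its Laplace transform is entire. By (\ref{null}) all its Taylor
coefficients vanish, so that $S=0$, contrary to i). We conclude that
{\em the shape function takes both signs at arbitrarily large $\hat\omega$}.
The proof also applies after convolving $S$ with any non-zero tempered kernel
supported on the half-line, since this multiplies $\tilde S$ by a polynomially
bounded function. No such finite renormalization can make the shape function
positive.

The form of the oscillation follows from (\ref{sol}). We set $\mu_0=k$ and
invert the Laplace transform using $\tau^{-\eta}\to k^{\eta-1}/\Gamma(\eta)$,
as in \cite{Nms}. The leading term in renormalization-group improved
perturbation theory is
\begin{equation}\label{osc}
 S(-k,\mu)\simeq e^{{\cal U}(\mu,k)-\gamma_E\eta}\,\Gamma(1-\eta)\,
 \frac{\sin\pi\eta}{\pi k}\,,\qquad
 \eta\simeq\frac{\Gamma_0}{\beta_0}\ln\frac{\alpha_s(k)}{\alpha_s(\mu)}\,.
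\end{equation}
Here $\eta\to-\infty$ like $-\ln\ln k$, while $e^{\cal U}$ falls as in
(\ref{bound}). The envelope of (\ref{osc}) thus decreases faster than any
power. The zeros lie near $\eta=0,-1,-2,\dots$, and the first of them is the
one found in \cite{BLNP}.

This also explains the slowly falling tail obtained in \cite{BLNP} by
evolution from $\mu_0$ to a higher scale. That tail is proportional to
$k^{\eta-1}$ times the integral of the initial function. It is present for a
model with a non-zero integral. For the actual shape function, the integral
and all higher moments vanish at every scale.

\section{Recapitulation}
\label{sec:recap}

Through dimension six, the Laplace transform of the shape function is
\begin{equation}\label{master}
 \tilde S(\tau,\mu)=\tilde s(\ell,\mu)\left\{1-\frac{\tau^2}{6}\,\lambda_1
 -\frac{\tau^3}{18}\,\rD(\mu)
 \Big[1-\aA\Big(\frac{13}{3}\,\ell+\frac{82}{9}\Big)+O(\alpha_s^2)\Big]
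 +\dots\right\},
\end{equation}
where $\ell=-\ln(\mu\tau e^{\gamma_E})$. For $\tilde s$ one may use
(\ref{s1}) or the two- and three-loop results of \cite{BN,BLS}. The resulting
constraints on a model of the shape function are (\ref{K3}) in the pole scheme
and (\ref{scheme}) in the shape-function scheme. For a fit in the framework of
LST they are given by (\ref{F}). These relations involve moments with a finite
cutoff, and so they are not affected by (\ref{null}).

\section{Decay rates and spectra}

\subsection{Resummed distributions}

Let $P_+=E_H-|\vec P_H|$, and let $Q=y\,m_b$ be the large light-cone momentum
of the jet. At leading power, the $\bar B\to X_u\,l^-\bar\nu$ distributions
integrated up to $P_+=\bar\Lambda+\Delta$ are products of hard functions with
\cite{BLNP}
\begin{equation}
 \Sigma(Q,\Delta)=\int_0^{\bar\Lambda+\Delta}\!\!dP_+\int_0^{P_+}\!\!
 d\hat\omega\;Q\,J\big(Q(P_+-\hat\omega),\mu_i\big)\,
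 S(\bar\Lambda-\hat\omega,\mu_i)\,.
\end{equation}
For $\Delta\sim\Lambda_{\rm QCD}$ our results enter through the constraints on
$S$. For $\Lambda_{\rm QCD}\ll\Delta\ll m_b$ they predict $\Sigma$ directly.
Its Laplace transform in $\Delta$ is $\tilde\jmath\,\tilde S/\tau$, where
\begin{equation}
 \tilde\jmath(\ell_J,\mu_i)=1+\frac{C_F\alpha_s(\mu_i)}{4\pi}
 \Big(2\ell_J^2-3\ell_J+7-\frac{2\pi^2}{3}\Big)+\dots\,,\qquad
 \ell_J=\ln\frac{Q}{\mu_i^2\tau e^{\gamma_E}}\,.
\end{equation}
We insert (\ref{sol}), and (\ref{master}) at a scale $\mu_0\sim\Delta$. The
logarithm $\ell$ then acts as $\partial_\eta$, and we obtain
\begin{equation}\label{Sigma}
\begin{aligned}
 \Sigma&=e^{{\cal U}(\mu_i,\mu_0)}\,
 \tilde\jmath\Big(\ln\frac{Q\mu_0}{\mu_i^2}+\partial_\eta,\mu_i\Big)\,
 \tilde s(\partial_\eta,\mu_0)\\
 &\quad\times\left\{g_0-\frac{\lambda_1}{6}\,g_2-\frac{\rD(\mu_0)}{18}
 \Big[1-\aA(\mu_0)\Big(\frac{13}{3}\,\partial_\eta+\frac{82}{9}\Big)\Big]g_3
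 +\dots\right\},\\
 g_n&=\frac{1}{\Delta^n}\Big(\frac{\Delta}{\mu_0}\Big)^{\eta}
 \frac{e^{-\gamma_E\eta}}{\Gamma(1+\eta-n)}\,,
\end{aligned}
\end{equation}
with $\eta$ evaluated between $\mu_0$ and $\mu_i$. The first two terms in the
braces are those of the multi-scale OPE of \cite{Nms}.

\subsection{Hadronic \boldmath$P_+$ spectrum\unboldmath}

It is instructive to expand (\ref{Sigma}) to first order in $\alpha_s$. With
$L_Q=\ln(\Delta/Q)$, the $\Delta$-dependent part of the partonic term is
$-\frac14\aF(2L_Q^2+7L_Q)$. We act on it with
$-\frac{1}{18}\rD\,\partial_\Delta^3$ and add the integral of (\ref{dtail}).
The Darwin term is then
\begin{equation}\label{dSigma}
 \delta\Sigma=\frac{\alpha_s}{108\pi}\,\frac{\rD}{\Delta^3}\,
 \big[3C_F(4L_Q+1)+13C_A\big]\,.
\end{equation}
For $Q=m_b$ this applies to the photon spectrum in $\bar B\to X_s\gamma$. For
the fraction $F_P$ of semileptonic events with $P_+\le\bar\Lambda+\Delta$, we
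average over $y$ with the weight $2y^2(3-2y)$. Using
$\langle\ln y\rangle=-\frac{5}{12}$, we find
\begin{equation}\label{dFP}
 \delta F_P=\frac{\alpha_s}{108\pi}\,\frac{\rD}{\Delta^3}
 \Big[C_F\Big(12\ln\frac{\Delta}{m_b}+8\Big)+13C_A\Big]\,.
\end{equation}
There is no tree-level contribution for $\Delta>0$, so this is the leading
effect of the Darwin operator at leading power in $1/m_b$.

\subsection{Comparison with the literature}

The terms proportional to $C_F$ in (\ref{K3}), (\ref{tail}) and (\ref{dFP})
are what one obtains by convolving the partonic result with a function whose
third moment is $\rD/3$. The terms proportional to $C_A$ are missed by that
procedure. Those with the factor 13 follow from the anomalous dimension by the
reasoning of \cite{CMU}, and our result reduces to the tail given there for
small recoil. The constants in (\ref{CDlc}), in $K_3^{(3)}$ and in
(\ref{kin}), and the recoil dependence of (\ref{CD}), cannot be obtained in
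this way.

In the local OPE of the decay rates, $O(\alpha_s)$ corrections are known for
the dimension-five terms in the $\bar B\to X_u\,l^-\bar\nu$ structure functions
\cite{CGN}. For the Darwin term they are known for the lepton invariant-mass
spectrum \cite{Moreno}, which is integrated over $P_+$. Relation
(\ref{dSigma}) predicts the most singular $O(\alpha_s\rD)$ term of the
structure functions themselves.

\section{Numerical results}

To indicate the size of the corrections, we take $\mu=\mu_f=1.5$\,GeV,
$\alpha_s=0.375$ and $m_b=4.65$\,GeV as in \cite{BLNP}, and the reference
value $\rD=0.1$\,GeV$^3$. For three colors, the Darwin terms in
(\ref{scheme}) are
\begin{equation}
\begin{aligned}
 \delta m:\quad&\frac{37}{216}\,\frac{\alpha_s}{\pi}\,\frac{\rD}{\mu_f^2}
  \approx1\,\mbox{MeV}\,,\qquad
 \mu_\pi^2:\quad\frac{85}{36}\,\frac{\alpha_s}{\pi}\,\frac{\rD}{\mu_f}
  \approx0.02\,\mbox{GeV}^2\,,\\
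 \rho_{\rm SF}^3:\quad&\Big(1-\frac{79}{72}\,\frac{\alpha_s}{\pi}\Big)\rD
  \approx0.87\,\rD\,.
\end{aligned}
\end{equation}
The shape-function mass is thus very stable against the first power
correction that had been neglected. The shift of the kinetic energy is more
than 10\% of its two-loop value $(0.15\pm0.07)$\,GeV$^2$ \cite{Ntwo}. Of the
13\% reduction of the Darwin term in the third moment, 10\% is due to the new
constant $-\frac76\aA$.

In all three cases the non-abelian term is the larger one. The same holds for
the event fraction. At $\Delta=1$\,GeV, the two terms in the bracket of
(\ref{dFP}) are $-14$ and $+39$. The convolution with the partonic spectrum
alone would give the wrong sign. The full correction is $\delta F_P\approx
0.3\%$.

The second zero of (\ref{osc}) is reached when
$\alpha_s(k)\approx e^{-\beta_0/\Gamma_0}\alpha_s(\mu)\approx0.08$ for
$n_f=4$, which corresponds to $k$ in the TeV range. The oscillations therefore
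concern the nature of the shape function, and they lie far outside the range
probed in $B$ decays.

\section{Conclusions}

We have completed the one-loop OPE of the $B$-meson shape function through
dimension six. A single operator contributes at this dimension, and its
coefficient (\ref{CD}) is known for every direction of the Wilson line. We
have checked it against the known anomalous dimension and against a
calculation in two dimensions in a different gauge. It promotes the constraint
on the third moment to next-to-leading order, and it supplies the Darwin terms
in the lower moments, in the shape-function scheme and in the resummed decay
distributions. For real $z$ it may also be useful for lattice studies of the
shape function \cite{lat}.

Two common expectations about the large-momentum behavior have to be revised.
The function obtained by removing the partonic radiation has a $1/k^4$ tail,
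and does not fall exponentially. The $\overline{\rm MS}$ shape function itself
does not keep a fixed sign at large argument. It oscillates indefinitely, and
its regulated moments vanish instead of diverging.

Our results hold at leading power in $1/m_b$. The $O(\alpha_s)$ corrections
involving subleading shape functions, and the two-loop Darwin coefficient,
remain to be calculated.

\end{document}
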